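\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pool}{\mathrm{Pool}}
\newcommand{\MRC}{\mathrm{MRC}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Optimal Non-Clairvoyant Scheduling with Partial Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimization of total completion time on one preemptive machine when job sizes are unknown and predictions are available only for a uniformly random sample of $B$ of the $n$ jobs. Let $w=B/n$. Benomar and Perchet (ICML 2024) showed that, for exact predictions and large $n$, the best competitive ratio lies between
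\[
r(w)=\big(w+\sqrt2\,(1-w)\big)^2
\]
and $2-w$. We close this gap. A deterministic rule that has no parameter and uses only the order of the sampled jobs is $r(w)$-competitive for every $n$ and $B$. When the order is wrong, its cost grows at most linearly with the inversion error, so consistency need not be traded for smoothness. We also determine the next term: the optimal ratio, even among randomized algorithms that see the exact sampled sizes, is $r(w)-(\kappa+o(1))\,w(1-w)/\ln^2n$ with $\kappa=\pi^2(1-\ln2)^2/(2\sqrt2)$, and the same rule attains it. Finally, in contrast to the case where all jobs have predictions, optimal consistency is compatible with bounded robustness. For every $w<1$, a variant of the rule is $r(w)$-consistent and $O((1-w)^{-1/2})$-robust on every sample, and this order of robustness is best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

In non-clairvoyant scheduling, $n$ jobs share one machine, preemption is free, and the size $p_j$ of a job becomes known only when the job completes. The cost of a schedule is its total completion time. A scheduler that knew the sizes would run the shortest job first (SPT), which is optimal~\cite{Smith56}. Without this knowledge, Round-Robin pays at most twice the optimum, and no algorithm, even a randomized one, has a better ratio for large $n$~\cite{MPT94}.

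Predictions allow one to go below $2$. An algorithm with predictions is judged by its \emph{consistency}, the ratio when the predictions are correct, by its \emph{robustness}, the ratio when they are arbitrary, and by its \emph{smoothness}, the way its cost grows with their error~\cite{PSK18,LM22}. Most of this literature assumes one prediction per job. Predictions can be costly or unavailable, however, and it is natural to ask how the ratio moves from $2$ to $1$ as the fraction $w$ of jobs with a prediction goes from $0$ to $1$.

Benomar and Perchet~\cite{BP23} first studied this question with $B$ queries to the true sizes, and obtained the ratio $2-\frac{B(B-1)}{n(n-1)}$. In~\cite{BP24} they introduced the model of \emph{partial predictions}, in which a uniformly random set of $B=wn$ jobs comes with predictions. They gave two algorithms whose ratio tends to $2-w$, and proved that as $n\to\infty$ no algorithm beats
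\begin{equation}\label{eq:r}
r(w)=2-w-(3-2\sqrt2)\,w(1-w)=\big(w+\sqrt2\,(1-w)\big)^2 .
\end{equation}
The optimal ratio was left undetermined for every $w\in(0,1)$. Two related questions also arise from their work. Their algorithm for noisy sizes gives up consistency in order to be smooth, and they left the treatment of a noisy predicted \emph{order} to future research.

\subsection{Contributions}

We show that \eqref{eq:r} is the optimal ratio, and we answer both related questions with the same algorithm. In \emph{Pooled Round-Robin} ($\Pool$, Algorithm~\ref{alg:pool}), every unfinished job owns an equal share of the machine, and the sampled jobs hand their shares to the first of them in the predicted order. Below, $w=B/n$, expectations are over the sample, and $\eta=\sum(p_i-p_j)^+$ is the inversion error, summed over the pairs of jobs with $i$ predicted before $j$.

\begin{theorem}[Upper bound]\label{thm:ub}
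For all $n\ge2$ and $0\le B\le n$, every instance and every predicted order,
\[
\E[\Pool]\ \le\ r(w)\,\OPT+\frac{B-1+2\sqrt2\,(n-B)}{n-1}\;w\,\eta\ \le\ r(w)\,\OPT+2\sqrt2\,w\,\eta .
\]
\end{theorem}

With the lower bound of~\cite{BP24}, this determines the limit of the optimal ratio. Our second result reproves that lower bound in a sharper form and matches it. Let $\CR^*(n,B)$ be the infimum of the consistency over all randomized algorithms that receive the sizes of the sampled jobs.

\begin{theorem}[Optimal ratio]\label{thm:exact}
Let $n\to\infty$ with $w$ in a fixed compact subset of $(0,1)$. Then $\CR^*(n,B)$ and the consistency of $\Pool$ are both equal to
\[
r(w)-\big(\kappa+o(1)\big)\frac{w(1-w)}{\ln^2n},\qquad\text{where}\qquad \kappa=\frac{\pi^2(1-\ln2)^2}{2\sqrt2}\approx0.3286 .
\]
\end{theorem}

Hence neither random bits nor the numerical values of the sizes improve on $\Pool$ in the first two terms. Table~\ref{tab} summarizes the bounds.

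\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
 & information on the sample & ratio as $n\to\infty$ & $w=1/2$\\\midrule
algorithm of \cite{BP23} & sizes & $2-w^2$ & $1.75$\\
CRRR \cite{BP24} & order & $2-w$ & $1.5$\\
Switch \cite{BP24} & sizes & $2-w$ & $1.5$\\
$\Pool$ (Theorem~\ref{thm:ub}) & order & $r(w)$ & $1.457\ldots$\\\midrule
lower bound \cite{BP24} & sizes & $r(w)$ & $1.457\ldots$\\
\bottomrule
\end{tabular}
\caption{Guarantees with correct predictions on a fraction $w$ of the jobs.}\label{tab}
\end{table}

When all jobs have predictions, the optimal consistency $1$ forces unbounded robustness~\cite{WZ20}. This is no longer so when $w<1$. Let $\Pool_R$ be the variant in which the pooled shares are spent by the $R$-robust algorithm $\MRC_R$ of~\cite{BP26}.

\begin{theorem}[Robustness]\label{thm:rob}
Let $B<n$ and $R=2+4000/\sqrt{1-w}$. Then $\Pool_R$ is $r(w)$-consistent, and its cost is at most $(R+2)\,\OPT$ for every prediction and every sample. Conversely, if a deterministic algorithm is $r(w)$-consistent and costs at most $R'\cdot\OPT$ for every prediction and every sample, then $R'\ge1/(12\sqrt{1-w})$.
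\end{theorem}

We have made no attempt to optimize the two constants.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes the model, Section~\ref{sec:algo} defines the algorithm, Section~\ref{sec:overview} outlines the analysis, and Section~\ref{sec:disc} lists open questions. The appendix contains the complete proofs.

\subsection{Technical overview}

\paragraph{Mixed pairs.} Call the jobs outside the sample \emph{hidden}. The cost of a schedule is the sum of the sizes plus the mutual delays of all pairs of jobs, and SPT pays the smaller size for each pair. A pair of sampled jobs can be given this optimal delay, and a pair of hidden jobs costs twice as much under Round-Robin. Since
\[
2-w=w^2+\tfrac32\cdot2w(1-w)+2(1-w)^2,\qquad r(w)=w^2+\sqrt2\cdot2w(1-w)+2(1-w)^2,
\]
the problem is to lower the factor paid on mixed pairs from $\frac32$ to $\sqrt2$. Under $\Pool$ the delay of a mixed pair depends on the whole sample, so we do not bound these delays one at a time.

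\paragraph{Algorithm analysis.} The cost of $\Pool$ is the squared $L^2$ norm of a sum of two functions, one determined by the sample and one by the hidden jobs. The Cauchy--Schwarz inequality then suggests the value $r(w)$, but it is too lossy when a few large jobs carry most of the optimum. We instead add one hidden job to the sample and average over which member of the enlarged set is the hidden one. This leaves a deterministic inequality that can be checked one rank at a time.

\paragraph{A matching lower bound.} The hard sizes have a tail close to $s^{-1/2}$, as in~\cite{BP24}. With $n$ jobs, only a logarithmic number of scales of this tail can be used. Fading the tail in and out along a sine, as one does for near-extremal functions of Hardy's inequality, costs $\Theta(1/\ln^2n)$. The logarithmic derivative of the same sine gives the best choice of parameters in the upper bound, and the two constants agree.

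\subsection{Related work}

\paragraph{Scheduling with predictions.} Predicted sizes were introduced in~\cite{PSK18}, and predicted orders with the inversion error in~\cite{LM22}. For $B=n$, the trade-off between consistency and robustness was bounded from below in~\cite{WZ20}, nearly matched in~\cite{LCL26}, and determined for deterministic algorithms in~\cite{BP26}. Theorem~\ref{thm:rob} uses the algorithm of~\cite{BP26} as a subroutine. Its converse part uses the adversary of~\cite{WZ20,BP26}, which ends all unfinished jobs at a chosen moment.

\paragraph{Few predictions.} The closest work is~\cite{BP24}. It also contains bounds for fixed $n$, such as $2-w-\frac{2(1-w)}{n+1}$ for Switch, and these can be below $r(w)$ when $nw$ is small. Our improvement concerns fixed $w$ and large $n$. Limited predictions have also been studied for caching~\cite{IKPP22} and metrical task systems~\cite{SE24}.

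\paragraph{Pooling shares.} We claim no novelty for the rate rule itself. The algorithm of~\cite{BP23} already runs SPT on a sample in parallel with Round-Robin at adaptive rates. If the sample is viewed as a chain of precedence constraints, $\Pool$ is also the rule used for chains in~\cite{LLMS23} and generalized in~\cite{JW23}, where it is compared with the constrained optimum. Our contribution is its analysis against the unconstrained optimum.

\paragraph{Stochastic signals.} In the model of~\cite{CLLS26}, each job emits a signal after a random fraction of its processing. That paper treats uniform and Beta distributed signals, and amortizes pairwise delays across ranks, again with the tail $s^{-1/2}$ as the worst case. Its method needs a bound on the expected delay of a pair in terms of the two sizes alone.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.} We use the model of~\cite{BP24}. An adversary fixes sizes $p\in(0,\infty)^n$, with $n\ge2$, and a prediction, which is either an order $\sigma$ of the jobs or a vector $y$ of sizes. The prediction is correct if $\sigma$ sorts $p$ in non-decreasing order, respectively if $y=p$. A vector $y$ induces an order, with ties broken by index. A set $I$ of $B$ jobs is then drawn uniformly at random, and $H$ denotes its complement. The algorithm sees $I$ and the restriction of the prediction to $I$. It assigns rates with sum at most $1$ to the unfinished jobs, based on this information, its random bits, and the completions observed so far.

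We write $e_j(t)$ for the processing received by job $j$ up to time $t$, and $C_j$ for the first time at which $e_j$ reaches $p_j$. The cost is $\sum_jC_j$. For fixed $n$ and $B$, the consistency $\cons(A)$ is the supremum of $\E[A]/\OPT$ over instances with a correct prediction.

\paragraph{Sums over pairs.} For a set $J$ of jobs, let $P(J)$ be their total size and $M(J)=\sum_{\{i,j\}\subseteq J}\min(p_i,p_j)$. Let $M_\sigma(J)$ be the sum, over the pairs in $J$, of the size of the job that comes first in $\sigma$. We drop the argument when $J$ contains all jobs, so that $M_\sigma=M+\eta$. Running $J$ sequentially in the order $\sigma$ costs $P(J)+M_\sigma(J)$. Also,
\begin{equation}\label{eq:opt}
\OPT(J)=P(J)+M(J)=\int_0^\infty\frac{n_u(n_u+1)}2\,du,\qquad n_u=|\{j\in J:p_j>u\}| .
\end{equation}
Since $C_j\ge\sum_ie_i(C_j)$, every schedule satisfies
\begin{equation}\label{eq:pairs}
\sum_jC_j\ \ge\ P+\sum_{\{i,j\}}\big(e_i(C_j)+e_j(C_i)\big).
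\end{equation}

\paragraph{The sample.} For two given jobs, the probabilities that both are sampled, that only the first is, and that neither is, are
\[
\mu_2=\frac{B(B-1)}{n(n-1)},\qquad \mu_1=\frac{B(n-B)}{n(n-1)},\qquad \mu_0=\frac{(n-B)(n-B-1)}{n(n-1)} .
\]
Expanding \eqref{eq:r} and using $r(w)\le2-w$, we get
\begin{align}
\mu_2+2\sqrt2\,\mu_1+2\mu_0&=\frac{n\,r(w)-(2-w)}{n-1}\ \le\ r(w),\label{eq:mu}\\
1+2(\sqrt2-1)(1-w)&=r(w)-(\sqrt2-1)^2(1-w)^2 .\label{eq:diag}
\end{align}

\section{Pooled Round-Robin}\label{sec:algo}

\paragraph{The algorithm.} The rule is parameterized by a deterministic algorithm $\A$ for the sample that never idles. We write $\Pool$ when $\A$ runs the sampled jobs one after the other in the predicted order, and $\Pool_R$ when $\A=\MRC_R$. The clock of $\A$ is the total processing given to the sample, so the hidden jobs slow $\A$ down without changing its decisions.

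\begin{algorithm}[h]
\caption{Pooled Round-Robin $\Pool[\A]$}\label{alg:pool}
\While{some job is unfinished}{
$K\gets$ number of unfinished sampled jobs; \ $N\gets$ number of unfinished hidden jobs\;
run each unfinished hidden job at rate $1/(K+N)$\;
run $\A$ on the sample at speed $K/(K+N)$\;
}
\end{algorithm}

\paragraph{Virtual time.} As is usual for processor sharing, we change time by $dv=dt/(K+N)$. A hidden job $j$ then completes at virtual time $p_j$, and the sample is served at speed $K$. The two groups evolve independently in virtual time. Write $K_J(v)$ for the number of unfinished sampled jobs at virtual time $v$ when the sample is $J$, and let
\[
X(a,J)=\int_0^aK_J(v)\,dv .
\]
The cost is $\int(K+N)^2\,dv$, and expanding the square gives (Lemma~\ref{lem:cost})
\begin{equation}\label{eq:cost}
\Pool[\A]=\A(I)+P(H)+2M(H)+2\sum_{j\in H}X(p_j,I),
\end{equation}
where $\A(I)$ is the cost of $\A$ run alone on $I$. Only the last term requires work.

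\section{Overview of the analysis}\label{sec:overview}

\subsection{Leaving one job out}

Choosing the sample and one hidden job is the same as choosing a set $T$ of $B+1$ jobs and leaving one of them out. Theorem~\ref{thm:ub} thus reduces to the inequality
\begin{equation}\label{eq:loo}
\sum_{j\in T}X(p_j,T\setminus j)\ \le\ \sqrt2\,M_\sigma(T)+(\sqrt2-1)\,P(T).
\end{equation}
The function $X$ is concave in the sizes. Any \emph{threshold} $\varphi\ge0$ gives a linear upper bound on it, through $K\le\varphi+(K-\varphi)^+$. To the job of $T$ that has $i$ successors we assign the threshold $(i+\frac12)/\sqrt2$. The size of the job with $k$ successors then has total coefficient at most $\sqrt2\,k+\sqrt2-1$, which is \eqref{eq:loo}. The argument never uses that the order is correct, and this is where smoothness comes from.

\subsection{The optimal thresholds}

More generally, we can take the threshold at rank $u$ to be $\frac u{\sqrt2}(1+\delta(\ln u))$, for a small and slowly varying function $\delta$. The factor $\sqrt2$ in \eqref{eq:loo} then becomes
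\[
\sqrt2+\frac{2\delta^2+(1-\ln2)\,\delta'}{2\sqrt2}
\]
up to smaller terms. We want this to be constant and as small as possible on $[0,\ln n]$. The resulting Riccati equation is solved by a cotangent, whose poles must stay outside the interval. This constraint produces the term $\pi^2/\ln^2n$ in Theorem~\ref{thm:exact}.

\subsection{The lower bound}

For independent sizes, the expected work on a hidden job equals the expectation of a charge that is paid only if the job completes, namely the inverse hazard rate at its size. This is the accounting behind the Gittins index~\cite{Weber92}. It reduces the lower bound to the $L^2$ distance between two explicit tail functions, which we estimate.

\subsection{Robustness}

On a correct order, $\MRC_R$ departs from SPT only if, for some $k$ and $z$, there are $k$ jobs of size at least $z$ and the other jobs have total size $O(kz/R)$. Its total loss is then $O(k^2z/R^2)$. Such a jump in the sizes is far from the worst case of \eqref{eq:loo}: raising the thresholds of the small jobs gains $\Omega(k^2z)$ in that inequality. The gain is weighted by $1-w$ in the expected cost, so it covers the loss once $R^2(1-w)$ is large enough.

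\section{Discussion}\label{sec:disc}

The optimal ratio with predictions on a fraction $w$ of the jobs is $r(w)$, and the order of the sample suffices to reach it. Several questions remain.

\paragraph{Chosen queries.} Theorem~\ref{thm:ub} also improves the best known bound in the query model of~\cite{BP23}, since one can query a random sample at time $0$. Our lower bound does not cover algorithms that choose their queries during the run.

\paragraph{All three criteria.} We do not know whether $\Pool_R$ is smooth. Remark~\ref{rem:three} gives an algorithm that is both smooth and robust, at some cost in consistency. The exact trade-off between consistency and robustness for $0<w<1$ is also unknown.

\paragraph{Other scheduling models.} Pooling makes sense with weights and on parallel machines, but our proof of \eqref{eq:loo} uses unit weights and a single machine.

\begin{thebibliography}{CLLS26}\small
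\bibitem[BP23]{BP23} Z. Benomar and V. Perchet. Advice querying under budget constraint for online algorithms. \emph{NeurIPS}, 2023.
\bibitem[BP24]{BP24} Z. Benomar and V. Perchet. Non-clairvoyant scheduling with partial predictions. \emph{ICML}, 2024. arXiv:2405.01013.
\bibitem[BP26]{BP26} Z. Benomar and V. Perchet. Pareto-optimal non-clairvoyant scheduling with predictions. arXiv:2610.32503, 2026.
\bibitem[CLLS26]{CLLS26} R. Cosson, J. Li, A. Lindermayr, and J. Schl\"oter. Online scheduling with a stochastic signal. arXiv:2607.17784, 2026.
\bibitem[IKPP22]{IKPP22} S. Im, R. Kumar, A. Petety, and M. Purohit. Parsimonious learning-augmented caching. \emph{ICML}, 2022.
\bibitem[JW23]{JW23} S. J\"ager and P. Warode. Simple approximation algorithms for minimizing the total weighted completion time of precedence-constrained jobs. arXiv:2309.12031, 2023.
\bibitem[LCL26]{LCL26} S. Li, N. Christianson, and T. Li. Near-optimal consistency-robustness bounds for non-clairvoyant scheduling. arXiv:2610.29037, 2026.
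\bibitem[LLMS23]{LLMS23} A. Lassota, A. Lindermayr, N. Megow, and J. Schl\"oter. Minimalistic predictions to schedule jobs with online precedence constraints. \emph{ICML}, 2023.
\bibitem[LM22]{LM22} A. Lindermayr and N. Megow. Permutation predictions for non-clairvoyant scheduling. \emph{SPAA}, 2022.
\bibitem[MPT94]{MPT94} R. Motwani, S. Phillips, and E. Torng. Nonclairvoyant scheduling. \emph{Theoretical Computer Science}, 130:17--47, 1994.
\bibitem[PSK18]{PSK18} M. Purohit, Z. Svitkina, and R. Kumar. Improving online algorithms via ML predictions. \emph{NeurIPS}, 2018.
\bibitem[SE24]{SE24} K. A. Sadek and M. Eli\'a\v s. Algorithms for caching and MTS with reduced number of predictions. \emph{ICLR}, 2024.
\bibitem[Smi56]{Smith56} W. E. Smith. Various optimizers for single-stage production. \emph{Naval Research Logistics Quarterly}, 3:59--66, 1956.
\bibitem[Web92]{Weber92} R. Weber. On the Gittins index for multiarmed bandits. \emph{Annals of Applied Probability}, 2:1024--1033, 1992.
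\bibitem[WZ20]{WZ20} A. Wei and F. Zhang. Optimal robustness-consistency trade-offs for learning-augmented online algorithms. \emph{NeurIPS}, 2020.
\end{thebibliography}

\newpage
\appendix
\part*{Appendix: complete proofs}

Appendix~\ref{app:run} treats $\Pool[\A]$ for a general $\A$. Theorem~\ref{thm:ub} is proved in Appendix~\ref{app:ub}, Theorem~\ref{thm:exact} in Appendices~\ref{app:second} and~\ref{app:lb}, and Theorem~\ref{thm:rob} in Appendix~\ref{app:rob}. Throughout,
\[
\theta=\frac1{\sqrt2},\qquad \lambda=1-\ln2,\qquad L=\ln n,\qquad f_\varphi(l)=\Big(1-\frac\varphi l\Big)^+\ \text{ for } l>0,\qquad f_\varphi(0)=0 .
\]

\section{The run of Pool}\label{app:run}

Let $k_J(\tau)$ be the number of unfinished jobs at time $\tau$ when $\A$ runs alone on $J$, with the order induced by $\sigma$. Let $N(v)=|\{j\in H:p_j>v\}|$.

\begin{lemma}[Cost formula]\label{lem:cost}
We have $\Pool[\A]=\int_0^\infty(K_I+N)^2\,dv$, with $\int K_I^2\,dv=\A(I)$ and $\int N^2\,dv=P(H)+2M(H)$. In particular \eqref{eq:cost} holds. Moreover, for all $a,\varphi\ge0$ and every $J$,
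\begin{equation}\label{eq:thr}
X(a,J)\ \le\ \varphi\,a+\int_0^\infty f_\varphi\big(k_J(\tau)\big)\,d\tau .
\end{equation}
\end{lemma}
\begin{proof}
In virtual time, each unfinished hidden job is served at rate $1$, so $N(v)$ of them are unfinished at virtual time $v$. The clock of $\A$ satisfies $d\tau=k_I(\tau)\,dv$, so $K_I(v)=k_I(\tau(v))$ depends only on $I$. The cost is the integral over real time of the number of unfinished jobs, which is $\int(K_I+N)\,dt=\int(K_I+N)^2\,dv$. The three terms of the square are
\[
\int K_I^2\,dv=\int k_I\,d\tau=\A(I),\qquad \int N^2\,dv=\sum_{i,j\in H}\min(p_i,p_j),\qquad 2\int K_IN\,dv=2\sum_{j\in H}X(p_j,I).
\]
Finally, $X(a,J)\le\varphi a+\int_0^\infty(K_J-\varphi)^+dv$, and $(K_J-\varphi)^+dv=f_\varphi(k_J)\,d\tau$.
\end{proof}

Let $\exc(J)=\A(J)-P(J)-M_\sigma(J)$, which is zero when $\A$ follows the predicted order. For a set $T$ of $B+1$ jobs, define
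\[
Y(T)=\sum_{j\in T}\Big(2X(p_j,T\setminus j)+\frac{\exc(T\setminus j)}{n-B}\Big).
\]

\begin{lemma}[Averaging]\label{lem:avg}
Let $B<n$, and suppose that $Y(T)\le2\alpha M_\sigma(T)+2\beta P(T)$ for every $T$. Then
\[
\E\big[\Pool[\A]\big]\ \le\ \big(1+2\beta(1-w)\big)P+(\mu_2+2\alpha\mu_1+2\mu_0)\,M+(\mu_2+2\alpha\mu_1)\,\eta .
\]
\end{lemma}
\begin{proof}
The map $(I,j)\mapsto(I\cup\{j\},j)$ is a bijection from the pairs with $j\notin I$ to the pairs $(T,j)$ with $j\in T$, and each $I$ occurs in $n-B$ pairs. Averaging \eqref{eq:cost} over $I$ therefore gives
\[
\E\big[\Pool[\A]\big]=P+\mu_2M_\sigma+2\mu_0M+\binom nB^{-1}\sum_TY(T).
\]
A given job lies in $\binom{n-1}B=(1-w)\binom nB$ of the sets $T$, and a given pair lies in $\binom{n-2}{B-1}=\mu_1\binom nB$ of them. So the last term is at most $2\alpha\mu_1M_\sigma+2\beta(1-w)P$. It remains to substitute $M_\sigma=M+\eta$.
\end{proof}

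\section{Consistency and smoothness of Pool}\label{app:ub}

In this appendix and the next, $\A$ follows the predicted order. For a set $T$ of $B+1$ jobs, we number its jobs $0,\dots,B$ \emph{backwards} along $\sigma$, and call their sizes $x_0,\dots,x_B$. Job $k$ has $k$ successors in $T$, so
\begin{equation}\label{eq:rank}
M_\sigma(T)=\sum_kk\,x_k,\qquad P(T)=\sum_kx_k .
\end{equation}
For an infinite sequence $\varphi=(\varphi_i)_{i\ge0}$ of non-negative thresholds, let
\begin{equation}\label{eq:psi}
\psi_k(\varphi)=\varphi_k+\sum_{0\le i<k}f_{\varphi_i}(k)+\sum_{i>k}f_{\varphi_i}(k+1).
\end{equation}
The last sum runs over all integers $i>k$, including those larger than $B$.

\begin{lemma}[Leaving one job out]\label{lem:loo}
For every $T$ and $\varphi$, we have $\sum_{i=0}^BX(x_i,T\setminus i)\le\sum_{k=0}^B\psi_k(\varphi)\,x_k$.
\end{lemma}
\begin{proof}
When $T\setminus i$ is run sequentially, job $k$ runs for time $x_k$. During this time the number of unfinished jobs is $k$ if $i<k$, and $k+1$ if $i>k$. By \eqref{eq:thr} with threshold $\varphi_i$,
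\[
X(x_i,T\setminus i)\ \le\ \varphi_ix_i+\sum_{k>i}f_{\varphi_i}(k)\,x_k+\sum_{k<i}f_{\varphi_i}(k+1)\,x_k .
\]
Sum over $i\le B$ and collect the coefficient of $x_k$. The terms of \eqref{eq:psi} with $i>B$ are non-negative.
\end{proof}

\begin{lemma}[Thresholds from a profile]\label{lem:profile}
Let $g\colon[0,\infty)\to[0,\infty)$ be continuous and $\varphi_i=\int_i^{i+1}g(u)\,du$. Then
\begin{equation}\label{eq:jensen}
\psi_k(\varphi)\ \le\ \int_k^{k+1}g(u)\,du+\int_0^kf_{g(u)}(k)\,du+\int_{k+1}^\infty f_{g(u)}(k+1)\,du .
\end{equation}
In particular, the thresholds $\varphi_i=\theta(i+\frac12)$ satisfy $\psi_k(\varphi)\le\sqrt2\,k+\sqrt2-1$ for every $k\ge0$.
\end{lemma}
\begin{proof}
The map $\varphi\mapsto f_\varphi(l)$ is convex, so Jensen's inequality gives $f_{\varphi_i}(l)\le\int_i^{i+1}f_{g(u)}(l)\,du$. Summing over $i$ proves \eqref{eq:jensen}. For $g(u)=\theta u$, the right side of \eqref{eq:jensen} is
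\[
\theta\Big(k+\frac12\Big)+k\Big(1-\frac\theta2\Big)+(k+1)\frac{(1-\theta)^2}{2\theta}=(k+1)\Big(\theta+\frac1{2\theta}\Big)-1=\sqrt2\,(k+1)-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
If $B=n$, the cost is $\OPT+\eta$, as claimed. Otherwise, Lemmas~\ref{lem:loo} and~\ref{lem:profile} and \eqref{eq:rank} prove \eqref{eq:loo}. So Lemma~\ref{lem:avg} applies with $\alpha=\sqrt2$ and $\beta=\sqrt2-1$. The coefficients of $P$ and $M$ are at most $r(w)$, by \eqref{eq:diag} and \eqref{eq:mu}. The coefficient of $\eta$ is
\[
\mu_2+2\sqrt2\,\mu_1=w\,\frac{B-1+2\sqrt2\,(n-B)}{n-1}\ \le\ 2\sqrt2\,w .\qedhere
\]
\end{proof}

\begin{remark}[Predicted sizes]\label{rem:three}
Suppose that $\sigma$ is induced by predicted sizes $y$, and let $\eta_I=\sum_{j\in I}|p_j-y_j|$. A pair $\{i,j\}$ contributes at most $|p_i-y_i|+|p_j-y_j|$ to $\eta$, so $w\eta\le(n-1)\E[\eta_I]$. Hence
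\[
\E[\Pool]\ \le\ r(w)\,\OPT+\big(B-1+2\sqrt2\,(n-B)\big)\,\E[\eta_I].
\]
The corresponding bound of~\cite{BP24} has a parameter $\rho\in(0,1]$, and its two coefficients are at least $2-w$ and equal to $B+4(n-B)/\rho$. We improve both, for every $\rho$.

As in~\cite{PSK18}, robustness can be added by running $\Pool$ at speed $\nu\in(0,1)$ and Round-Robin at speed $1-\nu$, each on its own simulated copy of the instance. A job completes no later than in either copy, so its size is known by the time a copy needs it. The cost is at most $\min\{\Pool/\nu,\ 2\,\OPT/(1-\nu)\}$.
\end{remark}

\section{The second-order upper bound}\label{app:second}

\begin{lemma}[Tilted thresholds]\label{lem:tilt}
Fix $\eps>0$ and let $\omega=\pi/(1+2\eps)$. For large $n$, there are thresholds $\varphi$ such that, for all $0\le k<n$,
\[
\psi_k(\varphi)\ \le\ \Big(\sqrt2-\frac{\lambda^2\omega^2}{4\sqrt2\,L^2}+O(L^{-3})\Big)k+\sqrt2-1+O(L^{-1}).
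\]
The implied constants depend only on $\eps$.
\end{lemma}
\begin{proof}
\textbf{Step 1: the profile.} Choose a smooth, compactly supported function $d$ on $\mathbb R$ that equals $\frac{\lambda\omega}2\cot(\omega(s+\eps))$ for $s\in[0,1]$. This is possible because $\omega(s+\eps)\in(0,\pi)$ on that interval. Let
\[
\delta(t)=\frac{d(t/L)}L,\qquad g(u)=\theta u\big(1+\delta(\ln u)\big),\qquad g(0)=0 .
\]
Uniformly on $\mathbb R$, the functions $\delta$, $\delta'$ and $\delta''$ are $O(L^{-1})$, $O(L^{-2})$ and $O(L^{-3})$. Hence $g(u)/u$ and $g'(u)$ are both $\theta+O(L^{-1})$, and $0\le g(u)\le u$ for large $n$. Since $\cot'=-1-\cot^2$,
\begin{equation}\label{eq:riccati}
2\delta^2+\lambda\delta'=-\frac{\lambda^2\omega^2}{2L^2}\qquad\text{on }[0,L].
\end{equation}

\noindent\textbf{Step 2: a continuous coefficient.} For $l\in[1,n]$, let $\Gamma(l)=g(l)+\int_0^\infty f_{g(u)}(l)\,du$. Put $\delta_0=\delta(\ln l)$, $\delta_1=\delta'(\ln l)$ and $\theta_0=\theta(1+\delta_0)$. By Taylor's formula, for $s\in(0,2]$,
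\[
\frac{g(ls)}l=\theta_0s+\zeta(s),\qquad \zeta(s)=\theta\delta_1s\ln s+O(L^{-3})=O(L^{-2}).
\]
For $s>2$ we have $g(ls)>l$ when $n$ is large. On $(0,2]$, the identity
\[
(1-\theta_0s-\zeta(s))^+=(1-\theta_0s)^+-\zeta(s)\,\one[\theta_0s<1]
\]
fails only on a set of measure $O(L^{-2})$, and there by $O(L^{-2})$. Moreover $1/\theta_0=\sqrt2+O(L^{-1})$ and $\int_0^{\sqrt2}s\ln s\,ds=-\lambda/2$. Substituting $u=ls$, we obtain
\[
\frac{\Gamma(l)}l=\theta_0+\frac1{2\theta_0}+\frac{\theta\lambda\delta_1}2+O(L^{-3})
=\sqrt2+\frac{2\delta_0^2+\lambda\delta_1}{2\sqrt2}+O(L^{-3}).
\]
By \eqref{eq:riccati}, this equals $\sqrt2-\lambda^2\omega^2/(4\sqrt2L^2)+O(L^{-3})$.

\noindent\textbf{Step 3: the discrete coefficient.} Take $\varphi_i=\int_i^{i+1}g$ and $l=k+1$. The first term of \eqref{eq:jensen} is $g(l)-\theta/2+O(L^{-1})$. The second is $\Lambda(k)$, where
\[
\Lambda(y)=\int_0^yf_{g(u)}(y)\,du=y-\frac1y\int_0^yg,\qquad \Lambda(0)=0 .
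\]
We have $\Lambda'(y)=1-g(y)/y+y^{-2}\int_0^yg=1-\theta/2+O(L^{-1})$, so $\Lambda(k)=\Lambda(l)-1+\theta/2+O(L^{-1})$. The third term of \eqref{eq:jensen} is $\Gamma(l)-g(l)-\Lambda(l)$. Adding the three terms gives $\psi_k(\varphi)\le\Gamma(k+1)-1+O(L^{-1})$, and Step~2 concludes.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
Let the order be correct. By Lemmas~\ref{lem:loo} and~\ref{lem:tilt}, Lemma~\ref{lem:avg} applies with
\[
\alpha=\sqrt2-\frac{\lambda^2\omega^2}{4\sqrt2\,L^2}+O(L^{-3}),\qquad \beta=\sqrt2-1+O(L^{-1}).
\]
Since $w$ is bounded away from $1$, \eqref{eq:diag} shows that the coefficient of $P$ is at most $r(w)-\Omega(1)$. By \eqref{eq:mu} and $\mu_1\ge w(1-w)$, the coefficient of $M$ is at most $r(w)-2w(1-w)(\sqrt2-\alpha)$. Hence, for large $n$,
\[
\CR^*(n,B)\ \le\ \cons(\Pool)\ \le\ r(w)-\frac{\lambda^2\omega^2}{2\sqrt2}\cdot\frac{w(1-w)}{L^2}+O(L^{-3}).
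\]
As $\eps\to0$, the constant $\lambda^2\omega^2/(2\sqrt2)$ tends to $\kappa$.
\end{proof}

\section{The lower bound}\label{app:lb}

Let $Q\colon[0,\infty)\to[0,\infty)$ be continuously differentiable, strictly increasing and convex, with $Q(0)=0$ and $Q'$ bounded. Let $Z$ be exponential with mean $1$. With norms taken in $L^2(0,\infty)$, define
\[
S(s)=\Prob(Q(Z)>s),\qquad G(s)=\Prob(Q'(Z)>s),\qquad \Delta=\frac{\|G-\sqrt2\,S\|^2}{\|S\|^2},\qquad \xi=\frac{2\,\E[Q(Z)]}{(n-1)\|S\|^2}.
\]

\begin{lemma}[Independent sizes]\label{lem:iid}
$\CR^*(n,B)\ge\big(\mu_2+2\sqrt2\,\mu_1+2\mu_0-\mu_1\Delta/\sqrt2\big)/(1+\xi)$.
\end{lemma}
\begin{proof}
Let $p_j=Q(Z_j)$, where the $Z_j$ are independent copies of $Z$, and give the algorithm the sizes of the sampled jobs. We may assume that it completes all jobs. Define the \emph{charge} $c_j$ to be $p_j$ if $j$ is sampled, and $Q'(Z_j)$ if $j$ is hidden.

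\noindent\textbf{Step 1: charges.} We claim that for $i\ne j$, conditionally on the sample,
\begin{equation}\label{eq:charge}
\E[e_i(C_j)]\ \ge\ \E\big[c_i\,\one[C_i\le C_j]\big].
\end{equation}
If $i$ is sampled, this holds pointwise. If $i$ is hidden, condition also on the random bits and on all sizes except $p_i$. Consider the run in which $i$ never completes, and let $a\in[0,\infty]$ be the processing that $i$ receives in it while $j$ is unfinished. The actual run agrees with this one until $i$ completes. Hence $e_i(C_j)=\min(p_i,a)$, and $C_i\le C_j$ implies $p_i\le a$. Writing $a=Q(t)$ with $t\in[0,\infty]$, we get
\[
\E[\min(p_i,a)]=\int_0^tQ'(u)\,e^{-u}\,du=\E\big[c_i\,\one[p_i\le a]\big],
\]
which proves \eqref{eq:charge}.

Adding \eqref{eq:charge} for $(i,j)$ and $(j,i)$ shows that the expected mutual delay of the pair is at least $\E[\min(c_i,c_j)]$. By independence, this is $\|S\|^2$, $\langle S,G\rangle$ or $\|G\|^2$, according to whether two, one or none of the two jobs are sampled.

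\noindent\textbf{Step 2: the inner products.} Substituting $s=Q(t)$ gives $\|S\|^2=\int_0^\infty e^{-2t}Q'(t)\,dt$. Since $Q'$ is non-decreasing,
\[
\|G\|^2=\E\big[Q'(\min(Z_1,Z_2))\big]=\int_0^\infty2e^{-2t}Q'(t)\,dt=2\|S\|^2 .
\]
Expanding the square in $\Delta$ now yields $\langle S,G\rangle=\big(\sqrt2-\Delta/(2\sqrt2)\big)\|S\|^2$.

\noindent\textbf{Step 3: the ratio.} By \eqref{eq:pairs} and Steps 1 and 2, the expected cost is at least
\[
\binom n2\|S\|^2\Big(\mu_2+2\sqrt2\,\mu_1+2\mu_0-\frac{\mu_1\Delta}{\sqrt2}\Big).
\]
By \eqref{eq:opt}, $\E[\OPT]=\binom n2\|S\|^2(1+\xi)$. The consistency is at least the quotient of these two numbers.
\end{proof}

\begin{lemma}[The hard distribution]\label{lem:hard}
For large $n$, there is a function $Q$ as above with $\xi=O(L^{-4})$ and $\Delta=(1+o(1))\,\lambda^2\pi^2/(2L^2)$.
\end{lemma}
\begin{proof}
\textbf{Step 1: definition.} Let $\omega=\pi/(L-3\ln L)$, $h(t)=\sin(\omega t)$ and $t_1=\pi/\omega-5$. Set $Q(t)=e^{2t}h(t)^2$ on $[0,t_1]$, and continue $Q$ by its tangent line at $t_1$. For $t\in(0,t_1]$, let $\gamma=h'/h=\omega\cot(\omega t)$ and $z=\min(t,\pi/\omega-t)$. Then
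\[
h\le\omega z,\qquad |\gamma|\le\frac1z,\qquad \gamma\ge-\frac15,\qquad |\gamma'|=\omega^2+\gamma^2=O(z^{-2}).
\]
On $(0,t_1]$ we have $Q'=2Q(1+\gamma)>0$ and $Q''=2Q(2+4\gamma+\gamma^2-\omega^2)>0$, so $Q$ has the required properties. Both $Q(t_1)$ and $Q'(t_1)$ are $O(\omega^2e^{2t_1})$. It follows that
\[
\|S\|^2=2\int_0^\infty e^{-2t}Q(t)\,dt=\frac\pi\omega+O(\omega^2),\qquad \E[Q(Z)]=O(e^{t_1})=O(n/L^3),
\]
and so $\xi=O(L^{-4})$.

\noindent\textbf{Step 2: the main range.} Let $t\in[5,t_1]$. On $[t-1,t]$ we have $|\gamma|\le\frac14$. Hence $Q'(t)>Q(t)$ and $Q'(t-1)\le\frac52e^{-3/2}Q(t)<Q(t)$. There is therefore a unique $D\in(0,1)$ with $Q'(t-D)=Q(t)$, and
\[
S(Q(t))=e^{-t},\qquad G(Q(t))=e^{D-t}.
\]
Taking logarithms in $Q(t)=2Q(t-D)(1+\gamma(t-D))$ gives
\[
2D+2\int_{t-D}^t\gamma=\ln2+\ln\big(1+\gamma(t-D)\big).
\]
With $\gamma$ and $z$ evaluated at $t$, this reads $2D(1+\gamma)=\ln2+\gamma+O(z^{-2})$, so $D=\frac{\ln2}2+\frac{\lambda\gamma}2+O(z^{-2})$. Consequently
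\[
(G-\sqrt2\,S)(Q(t))=e^{-t}\Big(\frac{\lambda\gamma}{\sqrt2}+O(z^{-2})\Big).
\]
Square this and multiply by $Q'(t)=2e^{2t}h^2(1+\gamma)$. The result is $\lambda^2h'^2+O(h^2z^{-3})=\lambda^2h'^2+O(\omega^2/z)$. Integrating over $[5,t_1]$,
\[
\int_{Q(5)}^{Q(t_1)}(G-\sqrt2\,S)^2\,ds=\frac{\lambda^2\pi\omega}2+O\Big(\omega^2\ln\frac1\omega\Big).
\]

\noindent\textbf{Step 3: the two ends.} The range $s<Q(5)$ has length $O(\omega^2)$, and the integrand is bounded there. On the range $s>Q(t_1)$, the integral of $S^2$ is $\frac12e^{-2t_1}Q'(t_1)=O(\omega^2)$. On that range $G\le e^{1-t_1}$ by Step~2, and $G$ vanishes beyond $Q'(t_1)$, so the integral of $G^2$ is $O(\omega^2)$ as well. Dividing by $\|S\|^2$ gives $\Delta=(1+o(1))\lambda^2\omega^2/2$, and $\omega=(1+o(1))\pi/L$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exact}]
By \eqref{eq:mu}, $\mu_2+2\sqrt2\mu_1+2\mu_0=r(w)-O(1/n)$. Also $\mu_1=w(1-w)+O(1/n)$. Lemmas~\ref{lem:iid} and~\ref{lem:hard} give
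\[
\CR^*(n,B)\ \ge\ r(w)-(1+o(1))\,\frac{\lambda^2\pi^2}{2\sqrt2}\cdot\frac{w(1-w)}{L^2}-O(L^{-4}).\qedhere
\]
\end{proof}

\section{Robustness}\label{app:rob}

For a run on a set of jobs, let $F(\tau)=\sum_j\min(C_j,\tau)$. Let $\Phi(\tau)$ be the optimum of the instance whose sizes are the amounts $e_j(\tau)$. We need the following properties of the algorithm of~\cite{BP26}, and nothing else about it.

\begin{fact}[{\cite[Algorithm 1, Lemmas B.1, B.3, D.1 and Theorem C.1]{BP26}}]\label{fact}
For every $R\ge2$ there is a deterministic algorithm $\MRC_R$ that takes a predicted order, never idles, changes its rates finitely many times, and satisfies the following.
\begin{enumerate}[label=(\roman*),nosep]
\item Its cost is at most $R\cdot\OPT$ for every order.
\item All unfinished jobs except the first one in the order have received the same amount of processing, called the \emph{level}. The first one has received at least as much.
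\item The level increases only on intervals on which $F=R\,\Phi$.
\item If the order is correct, the jobs complete in that order, at distinct times.
\end{enumerate}
\end{fact}

We say that $\MRC_R$ \emph{hedges} on $J$ if the level becomes positive. If it does not, it simply follows the order. For $s>0$, let $J\wedge s$ denote the instance $J$ with all sizes truncated at $s$.

\subsection{When the subroutine hedges}

\begin{lemma}[A jump in the sizes]\label{lem:jump}
Let $R\ge4$ and $\eps=2/(R-2)$. Suppose that the order is correct and that $\MRC_R$ hedges on $J$. Then there are an integer $k\ge R-2$ and a number $z>0$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item the $k$ largest jobs of $J$ have size at least $z$, and the others have total size at most $\eps kz$;
\item the level never exceeds $\eps^2z$;
\item $\OPT(J\wedge\eps^2z)\le3\eps^2k^2z$.
\end{enumerate}
\end{lemma}
\begin{proof}
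Let $\tau$ be the end of the last interval on which the level increases, and let $s$ be the level at that time. Write $e_j=e_j(\tau)$ and $\Phi=\Phi(\tau)$. By continuity, $F(\tau)=R\Phi$. Let $k$ be the number of jobs that are unfinished just before $\tau$, and call the other jobs \emph{early}. Let $z=\max_je_j$. By (ii) and (iv), the $k$ jobs are the largest ones, each has $e_j\ge s$, and each has size at least $z$.

When an early job $i$ completes, no job has received more than $p_i=e_i$. Thus $C_i\le\sum_j\min(e_i,e_j)$, and
\[
R\Phi=F(\tau)\ \le\ k\tau+\sum_{i,j}\min(e_i,e_j)\ \le\ k\tau+2\Phi .
\]
That is, $\Phi\le\eps k\tau/2$. On the other hand, $\sum_je_j=\tau$, so $\Phi\ge\tau$, and therefore $k\ge R-2$. Also
\[
\Phi\ \ge\ \frac12\sum_{i,j}\min(e_i,e_j)\ \ge\ \frac12\sum_{i,j}\frac{e_ie_j}z=\frac{\tau^2}{2z}.
\]
Comparing the two bounds gives $\tau\le\eps kz$, and then $\Phi\le\eps^2k^2z/2$. The first of these proves (a), because the early jobs have total size at most $\tau$. The second proves (b), because $\Phi\ge k^2s/2$.

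For (c), let $m_u$ be the number of early jobs of size larger than $u$. By \eqref{eq:opt}, $\int_0^\infty m_u(m_u+1)\,du\le2\Phi$, and
\[
\OPT(J\wedge\eps^2z)\le\int_0^{\eps^2z}\frac{(k+m_u)(k+m_u+1)}2\,du\le k(k+1)\,\eps^2z+2\Phi\le3\eps^2k^2z .\qedhere
\]
\end{proof}

\subsection{Hedging is paid for by the slack}

\begin{lemma}\label{lem:robloo}
Let $B<n$, $R=2+4000/\sqrt{1-w}$ and $\A=\MRC_R$. If the order is correct, then $Y(T)\le2\sqrt2\,M(T)+2(\sqrt2-1)P(T)$ for every set $T$ of $B+1$ jobs.
\end{lemma}
\begin{proof}
Number $T$ as in Appendix~\ref{app:ub}, so that $x_0\ge\dots\ge x_B$. If $\MRC_R$ hedges on none of the sets $T\setminus i$, the claim is \eqref{eq:loo}. Otherwise, apply Lemma~\ref{lem:jump} to each of these sets on which it hedges, with $\eps=\sqrt{1-w}/2000$. Keep a set $T\setminus i_0$ whose value $z$ is largest, together with its value $k\ge4000$. Put $s=\eps^2z$ and $W=3\eps^2k^2z$. By part (a) of that lemma,
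\begin{equation}\label{eq:jump}
x_0,\dots,x_{k-1}\ge z,\qquad \sum_{m>k}x_m\le\eps kz .
\end{equation}
By part (b) and the choice of $z$, the level is at most $s$ in the run on every set $T\setminus i$.

\noindent\textbf{Step 1: the delays.} Fix $i$. Let $C_{(l)}$ be the completion time of the $l$-th last job of $T\setminus i$ under $\MRC_R$. It exceeds the corresponding time under SPT by $l-1$ times the current level. This level is at most $s$, and it is also at most the size of that job, which is at most $x_{l-1}$. So the excess is at most $d_l=(l-1)\min(x_{l-1},s)$. By part (c),
\[
\sum_{l=1}^Bd_l\ \le\ M(T\wedge s)\ \le\ \OPT\big((T\setminus i_0)\wedge s\big)\ \le\ W .
\]
The middle inequality holds because the pairs containing $i_0$ contribute at most the total size of the other jobs. In particular, $\exc(T\setminus i)\le W$ for every $i$.

\noindent\textbf{Step 2: their effect on the hidden job.} Let $\varphi_i=\theta(i+\frac12)$. Define new thresholds by $\varphi'_i=\varphi_i$ for $i\le k$ and $\varphi'_i=\max(\varphi_i,k)$ for $i>k$. For any number $\varphi\ge0$,
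\[
\int_0^\infty f_\varphi\big(k_{T\setminus i}(\tau)\big)\,d\tau=\sum_{l=1}^B\big(f_\varphi(l)-f_\varphi(l-1)\big)\,C_{(l)},\qquad 0\le f_\varphi(l)-f_\varphi(l-1)\le\frac{\one[\varphi<l]}l .
\]
Thus the bound \eqref{eq:thr} for $T\setminus i$, with threshold $\varphi'_i$, exceeds its value under SPT by at most $\sum_l\one[\varphi'_i<l]\,d_l/l$. For each $l\ge1$, at most $\sqrt2\,l+\frac12\le2l$ indices $i$ have $\varphi'_i<l$. Summing over $i$ as in Lemma~\ref{lem:loo}, we get
\[
\sum_{i=0}^BX(x_i,T\setminus i)\ \le\ \sum_{m=0}^B\psi_m(\varphi')\,x_m+2W .
\]

\noindent\textbf{Step 3: the slack.} Replacing $\varphi$ by $\varphi'$ does not increase any $f$-term in \eqref{eq:psi}. It increases the first term of $\psi_m$ only for $m>k$, and by at most $k$. By \eqref{eq:jump}, this adds at most $\eps k^2z$ to $\sum_m\psi_mx_m$.

Now take integers $m$ and $i$ with $0.9k<m+1\le k$ and $k<i\le1.1k$. Then $\varphi_i\le0.8k$, so the term $f_{\varphi_i}(m+1)$ of $\psi_m(\varphi)$ is at least $\frac19$, whereas $f_{\varphi'_i}(m+1)=0$. This term appears in \eqref{eq:psi} even when $i>B$. There are at least $0.1k$ choices of $m$ and at least $0.09k$ choices of $i$, and $x_m\ge z$ by \eqref{eq:jump}. The sum therefore decreases by at least $k^2z/1000$. With Lemma~\ref{lem:profile},
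\[
\sum_m\psi_m(\varphi')\,x_m\ \le\ \sqrt2\,M(T)+(\sqrt2-1)P(T)+\Big(\eps-\frac1{1000}\Big)k^2z .
\]

\noindent\textbf{Step 4: the balance.} We have $(B+1)/(n-B)\le1/(1-w)$. By Steps 1--3,
\[
Y(T)-2\sqrt2\,M(T)-2(\sqrt2-1)P(T)\ \le\ \Big(2\eps-\frac2{1000}+12\eps^2+\frac{3\eps^2}{1-w}\Big)k^2z .
\]
The bracket is negative, since $2\eps\le\frac1{1000}$ and the last two terms sum to at most $15/2000^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rob}}

\begin{proof}
\textbf{Step 1: consistency.} By Lemma~\ref{lem:robloo}, Lemma~\ref{lem:avg} applies with $\alpha=\sqrt2$, $\beta=\sqrt2-1$ and $\eta=0$. With \eqref{eq:mu} and \eqref{eq:diag}, it gives $\E[\Pool_R]\le r(w)\,\OPT$.

\noindent\textbf{Step 2: robustness.} Fix any order and any sample. By Lemma~\ref{lem:cost}, the triangle inequality in $L^2$ and Fact~\ref{fact}(i),
\[
\Pool_R\ \le\ \Big(\sqrt{R\cdot\OPT(I)}+\sqrt{2\,\OPT(H)}\Big)^2\ \le\ (R+2)\big(\OPT(I)+\OPT(H)\big)\ \le\ (R+2)\,\OPT .
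\]

\noindent\textbf{Step 3: the converse.} Let $u=1-w\ge1/n$. We may assume that $u\le1/16$, since otherwise the claimed bound is below $1$. Take $n$ jobs of size $1$ with a correct prediction. As $r(w)\le1+u$, there is a sample on which the algorithm pays at most $\OPT+un^2$. Fix this sample. Let $k=\lceil\sqrt u\,n\rceil$, so that $k\le2\sqrt u\,n\le n/2$, and let $t\ge k$ be the time of the $k$-th completion.

Every pair of jobs has mutual delay at least $1$. If neither $i$ nor $j$ is among the first $k$ jobs to complete, their mutual delay is at least $1+\min(e_i(t),e_j(t))$. By \eqref{eq:pairs}, these minima sum to at most $un^2\le k^2$. The pairs that contain one of the first $k$ jobs contribute at most $kt$ to $\Phi(t)$, and the single jobs contribute at most $t$. Hence $\Phi(t)\le k^2+kt+t\le3kt$, while $F(t)\ge(n-k)t\ge nt/2$.

Keep the prediction and the sample, and give each job that is unfinished at time $t$ the size $e_j(t)+\delta$, with $\delta>0$. The algorithm is deterministic and observes the same completions up to time $t$, so it pays at least $F(t)$ on this instance. The optimum tends to $\Phi(t)$ as $\delta\to0$. Therefore
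\[
R'\ \ge\ \frac{F(t)}{\Phi(t)}\ \ge\ \frac n{6k}\ \ge\ \frac1{12\sqrt{1-w}} .\qedhere
\]
\end{proof}

\end{document}
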